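\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\tors}{{\mathrm{tors}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title[Mixed hybrid orbits and arithmetic progressions]{Mixed hybrid orbits and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

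\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Richard and Yafaev reduced the mixed hybrid conjecture for the universal abelian scheme to its mordellic part, by means of equidistribution, o-minimality and a study of adelic Galois images. We give a short algebraic proof of their theorem.

Equidistribution and o-minimality are replaced by a noetherian argument about the arithmetic progressions contained in a subvariety. The required uniform versions of the theorems of Serre and Ribet are deduced from the original ones, the first by a transfer and the second by a commutator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $g\geq1$ and a torsion free subgroup $\Gamma\leq Sp(2g,\Z)$ containing a principal congruence subgroup $\Gamma(n_0)$. The quotient $\mathbf A_\Gamma=\Gamma\backslash\mathfrak H_g$ classifies principally polarised abelian varieties with $\Gamma$-level structure, and carries a universal abelian scheme $\cA_\Gamma\to\mathbf A_\Gamma$. Both are defined over $\Q(\mu_{n_0})$.

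In~\cite{RY}, Richard and Yafaev attach to a pointed abelian variety a subset of $\cA_\Gamma$, its mixed hybrid orbit. Their mixed hybrid conjecture describes the subvarieties in which such an orbit is dense. It contains the Mordell--Lang conjecture and the mixed Andr\'e--Oort conjecture for $\cA_\Gamma$. The main theorem of~\cite{RY} removes the division points from the problem. The purpose of this article is to give a simpler proof of that theorem.

\subsection{Main statements}
Complex varieties are reduced, and are identified with their sets of complex points. In an abelian scheme, sums and multiples are taken fibre by fibre. The zero abelian variety counts as CM.

\begin{definition}[{\cite[Def.~1.1]{RY}}]\label{def:orbits}
Let $A$ be a complex abelian variety and let $P\in A$. A fibre $B$ of $\cA_\Gamma$ is in the \emph{hybrid orbit} of $A$ if some homomorphism $\phi:A^n\to B$, with $n\geq1$, has CM cokernel. The points $\phi(P,\ldots,P)$, for all such $B$ and $\phi$, form the \emph{mordellic orbit} $M_\Gamma(A,P)$. The points of $\cA_\Gamma$ having a positive multiple in $M_\Gamma(A,P)$ form the \emph{mixed hybrid orbit} $H_\Gamma(A,P)$.
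\end{definition}

If $\phi$ has CM cokernel, so does $(\phi,-\phi,\psi):A^{2n+1}\to B$ for every $\psi:A\to B$. Hence, for $B$ in the hybrid orbit of $A$,
\begin{equation}\label{eq:M}
M_\Gamma(A,P)\cap B=\Hom(A,B)\cdot P.
\end{equation}
In particular $H_\Gamma(A,P)\cap B$ is stable under $\End(B)$.

For an abelian scheme $\cA$ over an irreducible variety, we consider the following condition.
\begin{equation}\label{eq:E}\tag{E}
\text{All endomorphisms of the geometric generic fibre extend to $\cA$.}
\end{equation}
It always holds after a finite surjective base change. Indeed, these endomorphisms are defined over a finite extension of the function field, and they extend over the normalisation of the base in that extension~\cite[Prop.~I.2.7]{FC}.

\subsubsection{Results}
We prove the following, which is~\cite[Th.~1.5]{RY}.

\begin{theorem}[Richard--Yafaev]\label{thm:main}
Let $V$ be an irreducible component of the Zariski closure of a subset of $H_\Gamma(A,P)$, and let $S$ be its image in $\mathbf A_\Gamma$.
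\begin{enumerate}
\item If $\cA_\Gamma|_S$ satisfies~\eqref{eq:E}, there are an integer $d\geq1$, an abelian subscheme $\cB\leq\cA_\Gamma|_S$ and a closed subvariety $W\subseteq\cA_\Gamma|_S$ such that
\begin{equation}\label{eq:main}
d\cdot V=W+\cB\qquad\text{and}\qquad W=\ol{W\cap M_\Gamma(A,P)}^{Zar}.
\end{equation}
\item In general, let $S'\to S$ be any finite surjective morphism, with $S'$ irreducible, after which~\eqref{eq:E} holds. Then the same conclusion holds over $S'$ for every irreducible component of $V\times_SS'$ mapping onto $V$, with $M_\Gamma(A,P)$ replaced by its inverse image.
\end{enumerate}
\end{theorem}

In~\cite{RY} the base change appears in the proof and not in the statement: the level is raised in \S5.1, and~\eqref{eq:E} is used in \S5.4. We make it explicit because~\eqref{eq:main} can fail over $S$ itself, as Appendix~\ref{app} shows. If $\Gamma\leq\Gamma(n)$ for some $n\geq3$, the endomorphisms are already defined over $\C(S)$ by~\cite[Th.~2.4]{Sil}. One can then take for $S'$ the normalisation of $S$, so that~\eqref{eq:main} holds over the normal locus of $S$.

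For a closed subvariety $V$ of an abelian scheme, the \emph{Ueno locus} $U(V)$ is the union of the cosets $x+X\subseteq V$, where $X$ is a nonzero abelian subvariety of the fibre containing $x$. Theorem~\ref{thm:main} will follow from a bound for denominators outside this locus.

\begin{theorem}\label{thm:denom}
For every closed subvariety $V\subseteq\cA_\Gamma$, there is an integer $d\geq1$ such that
\[
\forall x\in \bigl(V\smallsetminus U(V)\bigr)\cap H_\Gamma(A,P),\qquad d\cdot x\in M_\Gamma(A,P).
\]
\end{theorem}

\subsection{Earlier work}
The proof in~\cite{RY} is the only one known to us. It uses equidistribution in definable families, a definable trivialisation of $\cA_\Gamma$, the structure of Galois images inside Mumford--Tate groups, and a uniform integral form of the Tate conjecture. None of these is needed here. That proof also yields results of independent interest, such as~\cite[Th.~3.1 and~4.5]{RY}, which we do not recover. We neither use nor reprove the fact that $S$ is weakly special~\cite[Th.~1.3]{RY}. The recent preprint~\cite{Ric} treats the mordellic part over $\ol\Q$, and relies on~\cite{RY} for the reduction to it.

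When $S$ is a point, Theorem~\ref{thm:main} is due to Hindry~\cite{Hin}; see McQuillan~\cite{McQ} for semi-abelian varieties. The plan of combining Kummer theory with homotheties comes from these works and from~\cite{RY}. Dill~\cite[Prop.~3.1]{Dill} proved the analogue of Theorem~\ref{thm:denom} for torsion points in one isogeny class over $\ol\Q$, using Hindry's degree estimates. We use his observation that a Galois homothety preserves every finite subgroup, and hence every isogenous abelian variety.

The model for our argument is Ribet's proof of the Manin--Mumford conjecture for curves~\cite[\S2]{BR}, which rests on three Galois conjugates in arithmetic progression. Longer progressions allow us to treat any dimension, and families.

\subsection{Strategy}

\subsubsection{Progressions}
By noetherianity, a long enough arithmetic progression in a fibre of $V$ remains in $V$ when it is prolonged indefinitely. Outside $U(V)$, this forces its common difference to be killed by a fixed integer (Proposition~\ref{prop:AP}). It therefore suffices to find progressions inside Galois orbits.

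\subsubsection{Galois representations}
A fibre in the hybrid orbit of $A$ is a quotient of $A^n\times C$, where $C$ is a varying CM abelian variety. The Galois action on $C$ is governed by the maximal abelian extension of a number field $E$ of degree at most $2^g$. The transfer from $\Q$ to $E$ turns a homothety of $A$ into a homothety of $A\times C$ (Theorem~\ref{thm:unifSerre}). A commutator turns a Kummer translation into one which acts trivially on $C$ (Theorem~\ref{thm:unifKummer}). The deep inputs are the classical theorems recalled in \S\ref{sec:classical}, each of which concerns a single abelian variety.

\subsubsection{Combining the ingredients}
In \S\ref{sec:proof} we apply Proposition~\ref{prop:AP} twice to a point $x$. Kummer translations bound the denominator of $x$ modulo torsion. Homotheties then bound the order of the remaining torsion point. This gives Theorem~\ref{thm:denom}, and Theorem~\ref{thm:main} follows by induction on the dimension.

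\section{Arithmetic progressions in algebraic families}

In this section $\cA\to S$ is an abelian scheme over a complex variety, and $V\subseteq\cA$ is a closed subvariety.

\begin{proposition}\label{prop:AP}
The set $U(V)$ is closed. There are integers $k,D\geq1$ such that, for every $x\in V\smallsetminus U(V)$ and every $y$ in the same fibre,
\[
\bigl(x+iy\in V\text{ for all }i\in\Z\text{ with }|i|\leq k\bigr)\ \Longrightarrow\ Dy=0.
\]
\end{proposition}

\begin{proof}
The closed sets
\[
Z_k=\{(x,y)\in\cA\times_S\cA\mid x+iy\in V\text{ for }|i|\leq k\}
\]
decrease with $k$. They are therefore all equal, from some $k\geq1$ on, to a closed set $Z$. The fibre at $x$ of the first projection $Z\to\cA$ is
\[
Z(x)=\{y\mid x+\Z y\subseteq V\}.
\]

If $x+X\subseteq V$ for an abelian subvariety $X$, then $X\subseteq Z(x)$. Conversely, if $Z(x)$ has positive dimension, it is uncountable and contains a point $y$ of infinite order. The Zariski closure of $\Z y$ is then an algebraic group of positive dimension, whose translate by $x$ lies in $V$. Thus
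\[
U(V)=\{x\mid\dim Z(x)\geq1\},
\]
and this set is closed because $Z\to\cA$ is proper.

The finite fibres of a morphism of varieties have bounded cardinality. Let $D_0\geq1$ be such a bound for $Z\to\cA$. For $x$ and $y$ as in the statement, $Z(x)$ is finite and contains $y$, hence contains $\Z y$. So $y$ has order at most $D_0$, and we take $D=D_0!$.
\end{proof}

\subsection{Progressions of powers}
The next lemma extends~\cite[Lem.~2.9]{BR} to progressions of any length. The use of van der Waerden's theorem for power residues goes back to Schur and Brauer~\cite{Bra}.

\begin{lemma}\label{lem:powers}
Let $e,k\geq1$. There is $b\in\wh\Z$, dividing some positive integer, such that $1+ib$ is an $e$-th power in $\wh\Z^\times$ for all $|i|\leq k$.
\end{lemma}

\begin{proof}
It suffices to find a nonzero solution $b_\ell\in\Z_\ell$ for every prime $\ell$, which is a unit for almost all $\ell$. The $e$-th powers form an open subgroup of $\Z_\ell^\times$, so a large power of $\ell$ is always a solution.

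By van der Waerden's theorem~\cite{vdW}, there is $L$ such that every colouring of $\{1,\ldots,L\}$ with at most $e$ colours has a monochromatic progression $(u+iv)_{|i|\leq k}$ with $v\geq1$. For $\ell>\max(L,e)$, colour these integers by their classes in $\Z_\ell^\times/(\Z_\ell^\times)^e$, a group of order $\gcd(e,\ell-1)$. Then each $(u+iv)/u$ is an $e$-th power, so the unit $b_\ell=v/u$ is a solution.
\end{proof}

\subsection{Subvarieties covered by cosets}
Recall that, over a complex variety, the image of a homomorphism of abelian schemes is an abelian subscheme. (The map on $H_1$ is locally constant, so the image on Lie algebras is a subbundle, which defines a smooth family of subtori.) In particular, a sum of abelian subschemes is an abelian subscheme. The following is a relative form of a classical property of the Ueno locus, cf.~\cite{Kaw}.

\begin{lemma}\label{lem:Ueno}
Assume that $V$ is irreducible and maps onto $S$, that~\eqref{eq:E} holds, and that $U(V)=V$. Then there are $n\geq1$, $q\in\End(\cA)$ and an abelian subscheme $\cC\leq\cA$ such that
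\[
n\cdot V=q(V)+\cC\qquad\text{and}\qquad\dim q(V)<\dim V.
\]
\end{lemma}

\begin{proof}
For $p\in\End(\cA)$, let $V_p$ be the set of $x\in V$ such that $x+p(y)\in V$ for all $y$ in the same fibre. It is closed, since its complement is the image of an open set under the flat projection $V\times_S\cA\to V$.

Choose a countable algebraically closed field $L\subseteq\C$ over which $\cA\to S$ and its endomorphisms are defined. Suppose that $s\in S$ lies on no proper closed $L$-subvariety. Then $\cA_s$ is a geometric generic fibre of the model over $L$, so $\End(\cA_s)=\End(\cA)$ by~\eqref{eq:E}. Every abelian subvariety of $\cA_s$ is the image of an endomorphism. As $U(V)=V$, each point of $V$ above $s$ thus lies in some $V_p$ with $p\neq0$. Now $\End(\cA)$ is countable, and $V$ is not a countable union of proper closed subsets. Hence $V=V_p$ for some $p\neq0$. That is, $V=V+\cC$ with $\cC=p(\cA)\neq0$.

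The algebra $\End(\cA)\otimes\Q$ is semisimple, so $pp'p=np$ for some $p'\in\End(\cA)$ and $n\geq1$. Put $q=n-pp'$. Since $n-q$ takes values in $\cC$, we have $nV=nV+\cC=q(V)+\cC$. Since $q$ kills $\cC$, all fibres of $V\to q(V)$ have positive dimension.
\end{proof}

\section{Galois actions along a hybrid orbit}\label{sec:Galois}

We prove Theorems~\ref{thm:unifSerre} and~\ref{thm:unifKummer}, which take the place of~\cite[Th.~4.4 and~4.8]{RY}. All fields of definition are subfields of $\C$. We write $G_K=\Aut(\C/K)$, and $\chi:G_\Q\to\wh\Z^\times$ for the cyclotomic character.

\subsection{Homotheties}
Let $\sigma\in G_\Q$. A complex abelian variety $X$ has a conjugate ${}^\sigma X$, and a point $x\in X$ has a conjugate ${}^\sigma x\in{}^\sigma X$. We say that \emph{$\sigma$ acts on $X$ by $\lambda\in\wh\Z^\times$} if there is an isomorphism of complex abelian varieties
\[
\theta_X:{}^\sigma X\to X\qquad\text{with}\qquad\theta_X({}^\sigma t)=\lambda t\quad\text{for all }t\in X_\tors.
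\]
In that case $\sigma^m$ acts on $X$ by $\lambda^m$.

For fixed $\sigma$ and $\lambda$, this property passes to products. It also passes to quotients. Indeed, an algebraic subgroup $F\leq X$ is the Zariski closure of $F_\tors=\lambda F_\tors$, so $\theta_X({}^\sigma F)=F$.

If $A$ is given with a model over $K$ and $\sigma\in G_K$, we write \emph{$\sigma=\lambda$ on $A_\tors$} when the usual Galois action is multiplication by $\lambda$. This is the case where $\theta_A$ is the identity.

\begin{lemma}\label{lem:action}
Let $A'\leq A$ be abelian varieties over a field $K\supseteq\Q(\mu_{n_0})$. Let $B$ be a fibre of $\cA_\Gamma$ which is a quotient of $A^n\times C$. Let $\sigma\in G_K$ and $\lambda\equiv1\pmod{n_0}$ be such that $\sigma=\lambda$ on $A_\tors$ and $\sigma$ acts on $C$ by $\lambda$. Then the action of $\sigma$ on $\cA_\Gamma$ satisfies
\[
\sigma\bigl(\psi(Q)+t\bigr)=\psi(\sigma Q)+\lambda t
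\]
for all $\psi\in\Hom(A'_\C,B)$, $Q\in A'(\C)$ and $t\in B_\tors$.
\end{lemma}

\begin{proof}
By the above, $\sigma$ acts on $B$ by $\lambda$. Let $\omega$ be the Riemann form of the polarisation of $B$, and let $\omega'$ be that of the conjugate polarisation, carried to $B$ by $\theta_B$. The Galois equivariance of Weil pairings gives $\lambda^2\omega'=\chi(\sigma)\omega$ on $H_1(B,\wh\Z)$. Both forms are integral and come from polarisations, so $\chi(\sigma)\lambda^{-2}$ is a positive rational number. It is also a unit of $\wh\Z$, so it equals $1$.

Thus $\theta_B$ respects the polarisations. It respects the level structures because $\lambda\equiv1\pmod{n_0}$. By the modular interpretation of $\cA_\Gamma$, it follows that $\sigma$ sends each $x\in B$ to $\theta_B({}^\sigma x)\in B$.

Finally, for $a\in A'_\tors$ we have
\[
(\theta_B\circ{}^\sigma\psi)(\sigma a)=\theta_B\bigl({}^\sigma(\psi(a))\bigr)=\lambda\psi(a)=\psi(\sigma a).
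\]
Torsion points are dense, so $\theta_B\circ{}^\sigma\psi=\psi$. The formula follows.
\end{proof}

\subsection{Classical theorems}\label{sec:classical}
In the next two statements, $A$ is an abelian variety over a finitely generated field $K\subseteq\C$.

\begin{theorem}[Serre {\cite[no.~136, Th.~2 and~2$'$]{Ser}}, see also {\cite[Th.~3]{Win}}]\label{thm:Serre}
There is $e_0\geq1$ such that, for every $\lambda\in\wh\Z^\times$, some $\sigma\in G_K$ satisfies $\sigma=\lambda^{e_0}$ on $A_\tors$.
\end{theorem}

This is often stated for number fields. The general case follows, because the Galois image of a good specialisation of $A$ is a subgroup of the Galois image of $A$.

\begin{theorem}[Mordell--Weil--N\'eron~\cite{LN}; Faltings {\cite[Cor., p.~211]{Fal}}]\label{thm:finite}
The group $A(K)$ is finitely generated. The abelian varieties which are $K$-isogenous to $A$ fall into finitely many $K$-isomorphism classes.
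\end{theorem}

For a number field $E$, let $[\,\cdot\,,E]$ be the Artin map, normalised so that $\sigma|_{\Q^{ab}}=[\chi(\sigma)^{-1},\Q]$. Given $\sigma\in G_\Q$, let the cosets $\gamma_jG_E$ represent the orbits of $\sigma$ on $G_\Q/G_E$, and let $n_j$ be the lengths of these orbits. Then $\sum n_j=[E:\Q]$, and
\begin{equation}\label{eq:transfer}
\tau=\prod\nolimits_j\gamma_j^{-1}\sigma^{n_j}\gamma_j\in G_E\quad\text{satisfies}\quad\tau|_{E^{ab}}=[\chi(\sigma)^{-1},E].
\end{equation}
Indeed, this product is the usual formula for the transfer~\cite[Ch.~VII, \S8]{SerLF}, and the transfer corresponds to the inclusion of the id\`eles of $\Q$ in those of $E$~\cite[\S11]{Tate}.

\begin{theorem}[Shimura--Taniyama {\cite[Th.~18.6]{Shi}}]\label{thm:CM}
Let $C=\C^\Phi/\mathfrak a$ be an abelian variety of CM type $(F,\Phi)$, where $\mathfrak a$ is a lattice in $F$. Let $E$ be a number field containing the reflex field, and let $N_\Phi$ be the reflex norm from $E$ to $F$. Assume that $\tau\in G_E$ restricts to $[s,E]$ on $E^{ab}$. Then there is an isomorphism ${}^\tau C\simeq\C^\Phi/N_\Phi(s)^{-1}\mathfrak a$ under which $t\mapsto{}^\tau t$ becomes multiplication by $N_\Phi(s)^{-1}$ on $C_\tors=F/\mathfrak a$.
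\end{theorem}

For $u\in\wh\Z^\times$ we have $N_\Phi(u^2)=u^{[E:\Q]}$, and this id\`ele preserves $\mathfrak a$. For an arbitrary CM abelian variety $C$, let $E_C$ be the compositum of the reflex fields of its simple factors. A CM field of degree $2h$ has $2^h$ CM types, so $[E_C:\Q]\leq2^{\dim C}$. Since $C$ is a quotient of the product of its simple factors, Theorem~\ref{thm:CM} gives, for $\tau\in G_{E_C}$,
\begin{equation}\label{eq:CM}
\tau|_{E_C^{ab}}=[u^{-2},E_C]\ \Longrightarrow\ \text{$\tau$ acts on $C$ by $u^{[E_C:\Q]}$.}
\end{equation}
In the rest of \S\ref{sec:Galois} we put $m=(2^g)!$.

\subsection{Uniform homotheties}

\begin{theorem}\label{thm:unifSerre}
Let $A$ be an abelian variety over a finitely generated field $K$. There is $e\geq1$ with the following property. For every CM abelian variety $C$ of dimension at most $g$ and every $\lambda\in\wh\Z^\times$, there is $\sigma\in G_K$ such that $\sigma=\lambda^e$ on $A_\tors$ and $\sigma$ acts on $C$ by $\lambda^e$.
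\end{theorem}

\begin{proof}
Multiplying $A$ by an elliptic curve, we may assume $A\neq0$. Write $K$ as a finite extension of a purely transcendental extension $K_0$ of $\Q$. Over $K$, the variety $A$ is a quotient of its Weil restriction to $K_0$. Moreover, the $[K:K_0]!$-th power of any element of $G_{K_0}$ lies in $G_K$. We may therefore assume $K=K_0$. Then $G_K$ maps onto $\Gal(\ol\Q/\Q)$.

Put $u=\lambda^{e_0}$. By Theorem~\ref{thm:Serre}, there is $\sigma\in G_K$ with $\sigma=u$ on $A_\tors$. The Weil pairing shows that $\chi(\sigma)=u^2$. Let $E=E_C$ and $n=[E:\Q]$, and form the product $\tau$ of~\eqref{eq:transfer}, choosing the $\gamma_j$ in $G_K$. Homotheties are central, so $\tau=u^n$ on $A_\tors$. By~\eqref{eq:transfer} and~\eqref{eq:CM}, $\tau$ also acts on $C$ by $u^n$. As $n$ divides $m$, the element $\tau^{m/n}$ has the required property with $e=e_0m$.
\end{proof}

\subsection{Kummer theory}
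Let $A$ be an abelian variety over a finitely generated field $K$. Let $P\in A(K)$ be such that the Zariski closure $A_P$ of $\Z P$ is connected. Let $I\leq G_K$ be the kernel of the action on $A_\tors$.

By Theorem~\ref{thm:Serre} and Lemma~\ref{lem:powers}, applied with exponent $e_0m$, we can fix $\sigma_0\in G_K$ and $\beta,\beta'\in\wh\Z$ such that
\[
\sigma_0\text{ is an $m$-th power in }G_K,\quad\sigma_0=1+\beta\text{ on }A_\tors,\quad c_0:=\beta\beta'\in\Z_{\geq1}.
\]

Given $N\geq1$ and $Q\in A_P$ with $NQ=P$, consider the cocycle
\[
\kappa:G_K\to A_P[N],\qquad\kappa(\tau)=\tau Q-Q.
\]
It restricts to a homomorphism on $I$, and $\kappa(\gamma\tau\gamma^{-1})=\gamma\kappa(\tau)$ for $\tau\in I$ and $\gamma\in G_K$. So $\kappa(I)$ is a $G_K$-stable subgroup of $A_P[N]$. For any $\tau\in G_K$, the commutator $[\sigma_0,\tau]=\sigma_0\tau\sigma_0^{-1}\tau^{-1}$ lies in $I$. Evaluating $\kappa$ on $\sigma_0\tau=[\sigma_0,\tau]\,\tau\sigma_0$ gives the identity underlying Sah's lemma:
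\begin{equation}\label{eq:Sah}
\kappa([\sigma_0,\tau])=\beta\kappa(\tau)-(\tau-1)\kappa(\sigma_0).
\end{equation}

The following theorem is classical~\cite{Rib,Ber,Hin}. It is usually stated over number fields, so we include a proof. The ingredients are the usual ones.

\begin{theorem}[Ribet]\label{thm:Ribet}
There is $c_1\geq1$, independent of $N$ and $Q$, such that $c_1\cdot A_P[N]\subseteq\kappa(I)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite}, a single integer $c'\geq1$ kills the torsion subgroup of $X(K)/\Hom_K(A_P,X)P$ for all $X$ which are $K$-isogenous to $A_P$.

Consider the $K$-isogeny $\rho:A_P\to X=A_P/\kappa(I)$ and the point $Q'=c_0Q-\beta'\kappa(\sigma_0)$. By~\eqref{eq:Sah}, for every $\tau\in G_K$,
\[
\tau Q'-Q'=\beta'\kappa([\sigma_0,\tau])\in\kappa(I).
\]
Hence $\rho(Q')\in X(K)$. Since $N\rho(Q')=c_0\rho(P)$, there is a homomorphism $f:A_P\to X$ with $c'\rho(Q')=f(P)$. The homomorphisms $Nf$ and $c_0c'\rho$ agree at $P$, and $\Z P$ is dense in $A_P$, so they are equal. Therefore $c_0c'\rho$ kills $A_P[N]$, and we take $c_1=c_0c'$.
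\end{proof}

\subsection{Uniform Kummer theory}
We keep the same $A$, $K$ and $P$.

\begin{theorem}\label{thm:unifKummer}
There is $c\geq1$ with the following property. For all $N\geq1$, all $Q\in A_P$ with $NQ=P$ and all $a\in A_P[N]$, there is $\sigma\in I$ which acts by $1$ on every CM abelian variety of dimension at most $g$, and satisfies $\sigma Q=Q+ca$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Ribet}, there is $\tau\in I$ with $\kappa(\tau)=c_1\beta'a$. Put $\sigma=[\sigma_0,\tau^m]$. By~\eqref{eq:Sah}, we have $\kappa(\sigma)=ca$ with $c=mc_0c_1$. Being $m$-th powers, $\sigma_0$ and $\tau^m$ are trivial on every number field $E$ of degree at most $2^g$. Their commutator is thus trivial on $E^{ab}$, and we apply~\eqref{eq:CM} with $u=1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:denom}}
By~\eqref{eq:M}, replacing $P$ with a positive multiple leaves $H_\Gamma(A,P)$ unchanged and can only shrink $M_\Gamma(A,P)$. We may thus assume that the Zariski closure $A_P$ of $\Z P$ is connected. By Poincar\'e reducibility, there is a homomorphism $r:A\to A_P$ whose restriction to $A_P$ is multiplication by some $r_0\geq1$.

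\subsubsection{The constants}
Let $K\supseteq\Q(\mu_{n_0})$ be a finitely generated field over which $A$, $P$ and $V$ are defined. We choose, in this order:
\begin{itemize}
\item $k$ and $D$ as in Proposition~\ref{prop:AP}, for $V\subseteq\cA_\Gamma$;
\item $c$ as in Theorem~\ref{thm:unifKummer};
\item a point $R\in A_P$ with $cD\cdot R=P$;
\item $e$ as in Theorem~\ref{thm:unifSerre}, for $A$ over $K(R)$, replaced by a multiple so that it kills $(\Z/n_0\Z)^\times$;
\item $b$ as in Lemma~\ref{lem:powers}, for $e$ and $k$, and a positive integer $b_0\in b\wh\Z$.
\end{itemize}

Now let $x\in V\smallsetminus U(V)$ belong to $H_\Gamma(A,P)$, and let $B$ be its fibre. By Poincar\'e reducibility, $B$ is a quotient of $A^n\times C$ for some $n$ and some CM abelian variety $C$ of dimension at most $g$. By~\eqref{eq:M}, we have $Nx=\phi(P)$ for some $N\geq1$ and some homomorphism $\phi:A_P\to B$.

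\subsubsection{Using Kummer theory}
Choose $Q\in A_P$ with $NQ=P$. Then $x-\phi(Q)$ is a torsion point. By Theorem~\ref{thm:unifKummer} and Lemma~\ref{lem:action} with $\lambda=1$,
\[
x+c\,\phi(A_P[N])\subseteq G_K\cdot x\subseteq V.
\]
Proposition~\ref{prop:AP} thus applies to every $y$ in the group $c\,\phi(A_P[N])$, and shows that $cD\phi$ kills $A_P[N]$. Hence $cD\phi=N\psi$ for some homomorphism $\psi:A_P\to B$. We get $N\psi(R)=\phi(P)=Nx$, that is,
\[
x=\psi(R)+t\qquad\text{with }t\in B_\tors.
\]

\subsubsection{Using homotheties}
Let $|i|\leq k$. The unit $1+ib$ is an $e$-th power, and is in particular congruent to $1$ modulo $n_0$. By Theorem~\ref{thm:unifSerre} and Lemma~\ref{lem:action}, some element of $G_{K(R)}$ sends $x$ to
\[
\psi(R)+(1+ib)t=x+i\cdot bt.
\]
These points lie in $V$, so Proposition~\ref{prop:AP} gives $Dbt=0$. Hence $Db_0t=0$ and $b_0cD\cdot x=b_0\psi(P)$. With $d=r_0b_0cD$, which does not depend on $x$, we conclude from~\eqref{eq:M} that
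\[
d\cdot x=(b_0\psi\circ r)(P)\in M_\Gamma(A,P).
\]
Theorem~\ref{thm:denom} follows.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Part (1) is the case $S'=S$ of part (2). Let $\cA\to S'$ be the pull-back of $\cA_\Gamma$. The natural map $\nu:\cA\to\cA_\Gamma$ is finite, and is an isomorphism on fibres. Let $H$ and $M$ be the inverse images of $H_\Gamma(A,P)$ and $M_\Gamma(A,P)$.

Consider the irreducible closed subvarieties $Y\subseteq\cA$ which map onto $S'$ and in which $Y\cap H$ is dense. Since $\nu$ and $S'\to S$ are finite, the components of $V\times_SS'$ mapping onto $V$ are of this kind. We show by induction on $\dim Y$ that $d\cdot Y=W+\cB$ for some $d\geq1$, some abelian subscheme $\cB$, and some closed $W$ in which $W\cap M$ is dense.

Assume first that $U(Y)\neq Y$. A fibre of $\nu(Y)$ is a finite union of fibres of $Y$, and cosets are irreducible, so $U(\nu(Y))\subseteq\nu(U(Y))$. By Proposition~\ref{prop:AP}, the latter set is closed, of dimension less than $\dim Y$. The points $x\in Y\cap H$ with $\nu(x)\notin U(\nu(Y))$ are therefore dense in $Y$. Theorem~\ref{thm:denom}, applied to $\nu(Y)$, gives $d$ such that $d\cdot x\in M$ for all of them. We take $W=d\cdot Y$ and $\cB=0$.

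Assume now that $U(Y)=Y$. Lemma~\ref{lem:Ueno} gives $n\cdot Y=q(Y)+\cC$ with $\dim q(Y)<\dim Y$. By~\eqref{eq:M} we have $q(H)\subseteq H$, so the induction hypothesis applies to $q(Y)$. It gives $d\cdot q(Y)=W+\cB$, and then
\[
dn\cdot Y=W+(\cB+\cC).
\]
This completes the induction.\qed

\appendix
\section{On the base change}\label{app}

We show that~\eqref{eq:main} can fail over $S$ when~\eqref{eq:E} is dropped, even for $\Gamma=\Gamma(3)$. The cause is that $S$ may cross itself; compare the remark after~\cite[Th.~1.2]{Dill}. This appendix is not used in the proofs.

Let $g=2$. Write the symplectic lattice $\Lambda=\Z^4$ as an orthogonal sum $\Z^2\oplus\Z^2$, and put
\[
\Lambda_\pm=\{(u,\pm3u)\mid u\in\Z^2\},\qquad\Lambda_+^\perp=\{(-3u,u)\mid u\in\Z^2\}.
\]
Choose $h\in SL(2,\Z)$ with $h\equiv1\pmod{10}$ and $h\equiv-1\pmod3$. Let $\varepsilon$ act as the identity on $\Lambda_+$ and as $h$ on $\Lambda_+^\perp$. Since $10\Lambda\subseteq\Lambda_+\oplus\Lambda_+^\perp$, we have $\varepsilon\in Sp(4,\Z)$. Modulo $3$, it agrees with $\delta:(u,v)\mapsto(u,-v)$. Hence $\delta\varepsilon$ belongs to $\Gamma(3)$ and maps $\Lambda_+$ to $\Lambda_-$.

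Over the locus in $\mathfrak H_2$ where $\Lambda_+\otimes\R$ is a complex line, the tori $(\Lambda_+\otimes\R)/\Lambda_+$ form a family of elliptic curves. Its image $V\subseteq\cA_\Gamma$ is a special subvariety of dimension $3$, lying over a surface $S$. Torsion points of CM fibres, which are the points of $H_\Gamma(0,0)$, are dense in $V$. As $M_\Gamma(0,0)$ lies in the zero section, \eqref{eq:main} would make $d\cdot V$ an abelian subscheme of relative dimension $1$ over $S$.

However, for a complex structure of the form $J\oplus J$, both $\Lambda_+\otimes\R$ and $\Lambda_-\otimes\R$ are complex lines. They are $\Gamma(3)$-equivalent, so the corresponding fibre of $V$ contains two distinct elliptic curves through the origin. The same is then true of $d\cdot V$ for every $d\geq1$, a contradiction.

\end{document}
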